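# Convergence loci of Taylor series over Hahn fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a convergence criterion for Taylor series over a Hahn field with an arbitrary strongly linear derivation. It needs no logarithm, no ordering and no condition on supports. When the derivation is asymptotic, we compute the convergence locus of every series exactly. This covers $\omega$-series and surreal numbers.

## Introduction

The Taylor series of a holomorphic function converges up to the nearest singularity. For formal series at infinity, convergence is limited instead by rapidly varying monomials. For example, the expansion
$$e^{-(x+\delta)^2}=e^{-x^2}(1-2x\delta+\cdots)$$
defines a transseries only when $x\delta$ is infinitesimal. The same restriction applies when $e^{-x^2}$ occurs far down the tail of a longer series.

Throughout, $K$ is a field of characteristic zero, and $\mathbb S=K[[\mathfrak M]]$ and $\mathbb T=K[[\mathfrak N]]$ are Hahn fields. We fix a strongly linear derivation $\partial: f\mapsto f'$ on $\mathbb S$ and write $f^\dagger=f'/f$. The letter $\triangle$ denotes a strongly linear morphism of $K$-algebras $\mathbb S\to\mathbb T$, such as the identity or a right composition. The *convergence locus* of $f\in\mathbb S$ is
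$$\operatorname{Conv}_\triangle(f)=\{\delta\in\mathbb T:(\triangle(f^{(k)})\delta^k)_{k\in\mathbb N}\text{ is summable}\}.$$

Bagayoko and Mantova [BM25] obtain the bound
$$\operatorname{Conv}_\triangle(f)\supseteq\{\delta:\delta\prec\triangle(x)\text{ and }\triangle(\mathfrak m^\dagger)\delta\prec1\text{ for all }\mathfrak m\in\operatorname{supp}f\}. \tag{1}$$
They assume that $K$ is ordered and that $\partial$ is compatible with a pre-logarithm whose image is truncation closed. They also assume that the monomial $x$ satisfies, for all $\mathfrak m\in\mathfrak M$ and $\mathfrak n\in\operatorname{supp}\mathfrak m'$,
$$\mathfrak m^\dagger\preccurlyeq x^{-1}\Rightarrow\mathfrak n^\dagger\preccurlyeq x^{-1}\qquad\text{and}\qquad\mathfrak m^\dagger\succ x^{-1}\Rightarrow\mathfrak n^\dagger\asymp\mathfrak m^\dagger. \tag{$*$}$$

Our first result uses none of these assumptions. Let $\mathfrak H(f)$ be the smallest set of monomials that contains $\operatorname{supp}f$ and contains $\operatorname{supp}\mathfrak m'$ whenever it contains $\mathfrak m$.

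**Theorem 1.** *For all $f\in\mathbb S$,*
$$\operatorname{Conv}_\triangle(f)\supseteq\{\delta:\triangle(\mathfrak m^\dagger)\delta\prec1\text{ for all }\mathfrak m\in\mathfrak H(f)\}.$$
*Moreover, let $\mathfrak G\subseteq\mathfrak M$ be a subgroup with $K[[\mathfrak G]]$ closed under $\partial$. For $\delta\in\mathbb T$, the following are equivalent:*

a) *$\triangle(\mathfrak m^\dagger)\delta\prec1$ for all $\mathfrak m\in\mathfrak G$;*

b) *$\delta\in\operatorname{Conv}_\triangle(f)$ for all $f\in K[[\mathfrak G]]$;*

c) *$f\mapsto\sum_k\triangle(f^{(k)})\delta^k/k!$ is a well-defined strongly linear morphism $K[[\mathfrak G]]\to\mathbb T$.*

In particular, (1) follows from $(*)$ alone. It is then an equality as soon as some $\mathfrak m\in\operatorname{supp}f$ has $\mathfrak m^\dagger\succ x^{-1}$ (Corollary 4.2).

Our second result determines the locus of each individual series, without assuming $(*)$. The derivation is *asymptotic* if $f\prec g\Leftrightarrow f'\prec g'$ for all non-zero $f,g\prec1$. The derivation of every H-field is asymptotic. For an asymptotic derivation, there is at most one monomial $x$ with $x'\asymp1$. If there is none, we read $x^{-1}$ as $0$ in $(*)$ and regard the condition $\delta\prec\triangle(x)$ as always true.

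**Theorem 2.** *Let $\partial$ be asymptotic and let $x$ be as just described. There is a strongly linear automorphism $\sigma$ of $\mathbb S$, with $\sigma(\mathfrak m)\sim\mathfrak m$ for all $\mathfrak m$, such that the following holds for all $\triangle$ and all $f\in\mathbb S$.*

a) *If $f^{(k)}=0$ for some $k$, then $\operatorname{Conv}_\triangle(f)=\mathbb T$.*

b) *If $f\in K[[z]]\setminus K[z]$ for some $z\prec1$ with $z'=1$, then $\operatorname{Conv}_\triangle(f)=\{\delta:\delta\prec1\}$.*

c) *In every other case,*
$$\operatorname{Conv}_\triangle(f)=\{\delta:\delta\prec\triangle(x)\text{ and }\triangle(\mathfrak m^\dagger)\delta\prec1\text{ for all }\mathfrak m\in\operatorname{supp}\sigma^{-1}(f)\}.$$

*The derivation $\sigma^{-1}\partial\sigma$ satisfies $(*)$. If $\partial$ already satisfies $(*)$, one may take $\sigma=\mathrm{id}$.*

Examples in Section 4.5 show that neither $\sigma$ nor the asymptotic hypothesis can be omitted. Theorems 1 and 2 of [BM25] also state the identity
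$$\operatorname{Conv}_\triangle(f)=\bigcap_{\mathfrak m\in\operatorname{supp}f}\operatorname{Conv}_\triangle(\mathfrak m). \tag{2}$$
We shall see that both inclusions in (2) can fail under the hypotheses made there. The identity does hold in the two main cases of interest.

**Theorem 3.** *Let $\mathbb S$ be the field $\mathbb R\langle\!\langle\omega\rangle\!\rangle$ of $\omega$-series or the field $\mathbf{No}$ of surreal numbers, with the derivation of* [BeM18]*. Then (2) holds for all $f$. Moreover, (1) is an equality, with $x=\omega$, for all $f\notin\mathbb R[\omega]$.*

The earlier work closest to ours is the following.

- Écalle [Ec92], van den Dries, Macintyre and Marker [DMM01], Schmeling [Sc01] and van der Hoeven [Ho06] studied Taylor expansions in various fields of transseries. The introduction of [BM25] compares their results.
- Berarducci and Mantova [BeM19] expanded $\omega$-series around surreal numbers, for sufficiently small increments. Van den Dries, van der Hoeven and Kaplan [DHK19] treated logarithmic hyperseries.
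- Bagayoko and Mantova [BM25] gave the bound (1) and examined its sharpness on single monomials. Bagayoko obtained expansions in the same range for a larger field of hyperseries; see [Ba25, Remark 2.23].
- Mantova [Ma26] proved a Taylor theorem with remainder for $\omega$-series, with maximal range of validity. It concerns finite Taylor polynomials, whereas we ask when the whole series is summable.

We first prove that summability of $(\triangle(f_k)\delta^k)_k$ depends on $\triangle$ and $\delta$ only through valuations (Theorem 2.3). This replaces the extension of morphisms and derivations to algebras given by cuts in [BM25, Sections 3.2 and 4.3], and it is what allows us to discard the logarithm. Theorem 1 then follows from a minimal bad sequence argument.

For Theorem 2, we correct each monomial by smaller, more rapidly varying terms until its Taylor series converges as far as possible. This is a formal version of the Lyapunov–Perron construction of stable manifolds. A second correction makes the result multiplicative.

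**Convention.** We work in NBG with global choice. Groups may be proper classes, but supports are sets.

In an ordered abelian group, $\alpha=O(\beta)$ means $|\alpha|\le n|\beta|$ for some $n$, and $\alpha=o(\beta)$ means $n|\alpha|\le|\beta|$ for all $n$. Inside a formula, $o(\beta)$ stands for some such element. For a sequence $(\alpha_i)$ and $i<j$, we put $\alpha_{ij}=\alpha_j-\alpha_i$.

A property of pairs holds *along a subsequence* if it holds for all $i<j$ in some infinite set. We use Ramsey's theorem freely.

## 1. Well-based series

### 1.1 Summable families

Write $\mathfrak M=t^\Gamma$ and $\mathfrak N=t^\Lambda$, with $t^\gamma\prec1$ if and only if $\gamma>0$. In proofs we view supports as well-ordered sets of exponents, and we put $vf=\min\operatorname{supp}f$.

A family $(f_i)$ is summable if and only if, for all distinct indices $i_0,i_1,\dots$ and all $\alpha_n\in\operatorname{supp}f_{i_n}$, we have $\alpha_m<\alpha_n$ for some $m<n$. We use the following standard facts; see [Ne49], [Ho01, Section 3] and [BM25, Sections 1 and 2].

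- A sum of two well-ordered sets is well-ordered. If $A\ge0$ is well-ordered, so is the monoid $A^*$ it generates. If moreover $A>0$, each element of $A^*$ is a sum of elements of $A$ in finitely many ways (Neumann's lemma).
- A map on monomials that sends well-based sets to summable families has a unique strongly linear extension. The extension is multiplicative if the map is.
- If $(f_i)$ is summable and $\bigcup_i\operatorname{supp}g_i$ is well-ordered, then $(f_ig_i)$ is summable.
- If $\varepsilon\preccurlyeq\delta\in\operatorname{Conv}_\triangle(f)$, then $\varepsilon\in\operatorname{Conv}_\triangle(f)$.
- For fixed $\delta$, the series $f$ with $\delta\in\operatorname{Conv}_\triangle(f)$ form a differential $K$-algebra.

### 1.2 Forests

A *forest* is a class of *paths*, each having a length in $\mathbb N$. Paths of length $0$ are *roots*. Every other path $p$ is a *child* of a unique path $\check p$, its *parent*, whose length is one less.

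The next lemma is Nash-Williams' minimal bad sequence argument [NW63]. Its use for iterating operators goes back to [Ho01]; see also [ADH26, Section 1].

**Lemma 1.1.** *Let $\lhd$ be a binary relation on a forest, not necessarily transitive. Call an injective sequence of paths* good *if $p_i\lhd p_j$ for some $i<j$, and* bad *otherwise. Assume that:*

i. *injective sequences of roots are good;*

ii. *if $p=\check q$ or $p\lhd\check q$, then $p\lhd q$;*

iii. *an injective sequence of non-roots is good if $\check p_i=\check p_j$ for all $i<j$, or if $\check p_i\lhd\check p_j$ for all $i<j$.*

*Then every injective sequence satisfies $p_i\lhd p_j$ along a subsequence.*

*Proof.* It suffices to exclude bad sequences. If there is one, choose a bad sequence in which each $p_n$ has least possible length given $p_0,\dots,p_{n-1}$. By (i), it contains finitely many roots. By (iii) and Ramsey's theorem, there is an infinite set $I$ such that $(\check p_i)_{i\in I}$ is injective and bad.

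Let $n=\min I$. By (ii), the sequence $p_0,\dots,p_{n-1}$ followed by $(\check p_i)_{i\in I}$ is injective and bad. This contradicts the choice of $p_n$. ∎

### 1.3 Steady operators

Write $\alpha\gtrsim\beta$ if $\alpha\ge\beta+o(\beta)$. Note that $\alpha\gtrsim\beta>0$ implies $\alpha>0$. We also have
$$\alpha\gtrsim\beta\ \text{ and }\ \gamma\ge\alpha+o(|\alpha|+|\beta|)\quad\Longrightarrow\quad\gamma\gtrsim\beta. \tag{3}$$
Indeed, if $\alpha=O(\beta)$, the error term is $o(\beta)$. Otherwise $\alpha$ is positive and dominates both $\beta$ and the error term. In particular, $\gtrsim$ is transitive.

**Lemma 1.2.** *Suppose that each path in a forest has a weight $w(p)\in\Gamma$ and a counter $k(p)\in\mathbb N$, and that distinct roots have distinct weights. Let $s(p)$ be the weight of the root of $p$. Order the pairs $(w,k)$ lexicographically, and assume the following.*

a) *From parent to child, $(w,k)$ increases strictly and $k$ changes by at most $1$. Distinct children of a path have distinct pairs $(w,k)$.*

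b) *For any sequence of non-roots $p_i$, put $w_i=w(p_i)$, $\check w_i=w(\check p_i)$ and $s_i=s(p_i)$. Then, along a subsequence,*
$$w_{ij}\ge\check w_{ij}+o(|\check w_{ij}|+|s_{ij}|).$$

*Then every injective sequence of paths has a subsequence along which either $s_{ij}\ne0$ and $w_{ij}\gtrsim s_{ij}$, or $s$ is constant and $(w,k)$ increases strictly.*

*Proof.* If $s(p)\neq s(q)$, let $p\lhd q$ mean $w(q)-w(p)\gtrsim s(q)-s(p)$. If $s(p)=s(q)$, let it mean that $(w,k)$ is smaller at $p$ than at $q$. Conditions (i) and (ii) of Lemma 1.1 are clear.

For (iii), pass to a subsequence satisfying (b) on which $k(p_i)-k(\check p_i)$ is constant. Fix $i<j$.

- If $s_{ij}\ne0$, then $\check w_{ij}\gtrsim s_{ij}$, and (3) gives $w_{ij}\gtrsim s_{ij}$.
- If $s_{ij}=0$ and $\check w_{ij}>0$, then $w_{ij}>0$.
- If $s_{ij}=\check w_{ij}=0$, then $w_{ij}\ge0$ and $k(p_j)\ge k(p_i)$. Equality of the counters forces $\check p_i=\check p_j$, and then $w_{ij}>0$ by (a).

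In each case $p_i\lhd p_j$. ∎

Call a strongly linear operator $\Phi$ on $\mathbb S$ *steady* if, whenever $\beta_i\in\operatorname{supp}\Phi(t^{\gamma_i})$ for $i\in\mathbb N$, we have $\beta_{ij}\gtrsim\gamma_{ij}$ along a subsequence. A map on monomials with this property sends well-based sets to summable families, so it extends to a steady operator.

**Lemma 1.3.** *Projections onto classes of monomials are steady, as are linear combinations and composites of steady operators. If $N$ is steady and $N(t^\gamma)\prec t^\gamma$ for all $\gamma$, then $1-N$ has the steady inverse $\sum_nN^n$.*

*Proof.* The first assertion follows from the transitivity of $\gtrsim$. For the second, apply Lemma 1.2 to the paths $(\gamma_0,\dots,\gamma_n)$ with $\gamma_{l+1}\in\operatorname{supp}N(t^{\gamma_l})$, with weight $\gamma_n$ and counter $0$. It shows that $(N^n(t^\gamma))_{n\in\mathbb N,\gamma\in A}$ is summable for well-ordered $A$, and that $\sum_nN^n$ is steady. ∎

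## 2. Strongly linear morphisms

### 2.1 Supports of images of monomials

For $\gamma>0$, the powers of $\triangle(t^\gamma)$ form a summable family, so $\triangle(t^\gamma)\prec1$. Hence $\gamma\mapsto v\triangle(t^\gamma)$ is an embedding of ordered groups, and we use it to regard $\Gamma$ as a subgroup of $\Lambda$. Write
$$\triangle(t^\gamma)=c_\gamma t^\gamma u_\gamma,\qquad c_\gamma\in K^\times,\quad u_\gamma\sim1,\qquad U(\gamma)=\operatorname{supp}u_\gamma .$$

Since $u_{\alpha+\beta}=u_\alpha u_\beta$, we have $U(\alpha+\beta)\subseteq U(\alpha)+U(\beta)$. For $F\subseteq\Gamma$, put $U(F)=\bigcup_{\beta\in F}U(\beta)$. The binomial series shows that
$$U(\gamma)\subseteq U(F)^*\quad\text{if $\gamma$ lies in the $\mathbb Q$-span of $F$}. \tag{4}$$
Strong linearity of $\triangle$ gives the following property.

**(SL)** If $(\eta_i)$ is weakly increasing in $\Gamma$ and $c_i\in U(\eta_i)$, then $(\eta_i+c_i)$ is not strictly decreasing.

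**Lemma 2.1.** *Let $C$ be a convex subgroup of $\Lambda$. Let $(\beta_j)$ be a sequence of non-negative elements of $\Gamma$ such that, for each $d>C$, we have $\beta_j<d$ for large $j$. Then $\bigcup_jU(\beta_j)$ is well-ordered modulo $C$.*

*Proof.* Call $(\eta,c)\in\Gamma\times\Lambda$ *critical* if there are an infinite set $I\subseteq\mathbb N$ and elements $a_j\in U(\eta+\beta_j)$, for $j\in I$, which are less than $c$ and strictly decreasing modulo $C$. Each $U(\beta_j)$ is well-ordered, so if the lemma fails, then some pair $(0,c)$ is critical.

Let $(\eta,c)$ be critical, and let $j_0<j_1$ be the first two elements of $I$. Choose $j\geq j_1$ in $I$ with $\beta_j<a_{j_0}-a_{j_1}$. Put $\bar\eta=\eta+\beta_j$ and $\bar c=a_j$. Then
$$\bar\eta\ge\eta,\qquad\bar c\in U(\bar\eta),\qquad\bar\eta+\bar c<\eta+c.$$

For $l>j$ in $I$, write $a_l=\bar a_l+b_l$ with $\bar a_l\in U(\bar\eta+\beta_l)$ and $b_l\in U(-\beta_j)$. Along a subsequence, $(b_l)$ increases weakly, so $(\bar a_l)$ decreases strictly modulo $C$. Also $\bar a_l\le a_l<\bar c$. Thus $(\bar\eta,\bar c)$ is critical. Iterating this construction contradicts (SL). ∎

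**Proposition 2.2.** *Let $\xi\in\Lambda$, $\gamma_i\in\Gamma$ and $k_i\in\mathbb Z$, and suppose that $\theta_i=\gamma_i+k_i\xi$ is strictly increasing. If $a_i\in U(\gamma_i)$ for all $i$, then $\theta_i+a_i<\theta_j+a_j$ for some $i<j$.*

*Proof.* Suppose that $(\theta_i+a_i)$ is weakly decreasing. Put
$$g_i=\gamma_{i+1}-\gamma_i,\qquad m_i=k_{i+1}-k_i,\qquad d_i=g_i+m_i\xi>0.$$
Passing to a subsequence, we may assume that the $m_i$ are all zero or all non-zero. By Ramsey's theorem for triples, we may also assume that one of the following holds for all $i$:

- (A) $d_i=o(d_{i+1})$;
- (B) $d_{i+1}=o(d_i)$;
- (C) $d_i$ and $d_{i+1}$ have the same archimedean class.

*Case (A).* Choose $n$ such that $m_0,\dots,m_{n-1}$ generate the same subgroup of $\mathbb Z$ as all the $m_i$. For $i\ge n$, express $m_i$ as an integral combination of $m_0,\dots,m_{n-1}$. Let $\lambda_i$ be the same combination of $d_0,\dots,d_{n-1}$.

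Then $\beta_i=d_i-\lambda_i$ lies in $\Gamma$, and $g_i-\beta_i$ is an integral combination of $g_0,\dots,g_{n-1}$. Since $\lambda_i=o(d_n)$, we have $0<\beta_i-\beta_n<d_i$ for $i>n$.

For $i>n$, put $\eta_i=\sum_{n<l<i}(\beta_l-\beta_n)\in\Gamma$. Both $(\eta_i)$ and $(\theta_i-\eta_i)$ increase strictly. Moreover, $\gamma_i-\eta_i$ lies in the group generated by $F=\{\gamma_0,\dots,\gamma_{n+1}\}$. So $a_i=c_i+b_i$ with $c_i\in U(\eta_i)$ and $b_i$ in the well-ordered set $U(F)^*$.

Along a subsequence, $(b_i)$ increases weakly. Then
$$\eta_i+c_i=(\theta_i+a_i)-(\theta_i-\eta_i)-b_i$$
decreases strictly, contradicting (SL).

*Cases (B) and (C).* Let $C=\{c\in\Lambda:c=o(d_i)\text{ for all }i\}$. Since $a_i-a_{i+1}\ge d_i$, the sequence $(a_i)$ decreases strictly modulo $C$.

We shall find a finite set $F\subseteq\Gamma$ and a sequence $(\beta_j)$ as in Lemma 2.1 which together span all the $\gamma_i$ over $\mathbb Q$. By (4), the $a_i$ then lie in $(U(F)\cup\bigcup_jU(\beta_j))^*$. This set is well-ordered modulo $C$ by Lemma 2.1 and Neumann's lemma, which gives a contradiction.

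If the $m_i$ vanish, put $h_i=g_i$. Otherwise put
$$h_i=m_ig_{i+1}-m_{i+1}g_i=m_id_{i+1}-m_{i+1}d_i.$$
In both cases $h_i\in\Gamma$ and $h_i=O(d_i)$. The $\gamma_i$ lie in the $\mathbb Q$-span of $\gamma_0,\gamma_1$ and the $h_i$.

In case (B), take $F=\{\gamma_0,\gamma_1\}$ and $\beta_j=|h_j|$.

In case (C), let $H=\{c\in\Lambda:c=O(d_0)\}$. Then $H/C$ embeds in $\mathbb R$, and the image of $H\cap\Gamma$ is cyclic or dense.

- If it is cyclic, let $e\in H\cap\Gamma$ lift a generator. Take $F=\{\gamma_0,\gamma_1,e\}$ and $\beta_j=|h_j-n_je|$, with integers $n_j$ chosen so that $\beta_j\in C$.
- If it is dense, choose $e_j\in H\cap\Gamma$ with positive images tending to $0$. Write $h_j=n_je_j+\bar e_j$ with $n_j\in\mathbb Z$ and $0\le\bar e_j<e_j$. Take $F=\{\gamma_0,\gamma_1\}$ and the sequence $e_0,\bar e_0,e_1,\bar e_1,\dots$. ∎

### 2.2 Transfer of summability

Let $\iota:\mathbb S\to\mathbb T$ be the strongly linear morphism $t^\gamma\mapsto t^\gamma$.

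**Theorem 2.3.** *Let $f_i\in\mathbb S$ and $k_i\in\mathbb N$ for $i\in I$. Let $\delta\in\mathbb T^\times$ and $\xi=v\delta$. Then $(\triangle(f_i)\delta^{k_i})_i$ is summable if and only if $(\iota(f_i)t^{k_i\xi})_i$ is summable.*

*Proof.* The integral powers of $\delta t^{-\xi}$ have supports in a single well-ordered set, so we may assume that $\delta=t^\xi$.

Suppose the second family is summable. Take exponents from distinct members of the first. They have the form $\gamma_n+k_{i_n}\xi+a_n$, with $\gamma_n\in\operatorname{supp}f_{i_n}$ and $a_n\in U(\gamma_n)$. Along a subsequence, $\gamma_n+k_{i_n}\xi$ increases strictly, and Proposition 2.2 applies.

Suppose now that the first family is summable. Consider the paths $(i;\gamma_0,\dots,\gamma_n)$, with all $\gamma_l\in\Gamma$, such that
$$\gamma_0\in\operatorname{supp}\triangle(f_i)\qquad\text{and}\qquad\gamma_{l+1}-\gamma_l\in U(\gamma_l)\setminus\{0\}.$$
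Give such a path the weight $\gamma_n+k_i\xi$, and let $p\lhd q$ mean that $p$ has smaller weight than $q$.

Lemma 1.1 applies. Condition (i) follows from the assumed summability, and (ii) is clear. Condition (iii) follows from the well-orderedness of $U(\gamma)$ when the parents are equal, and from Proposition 2.2 otherwise.

It remains to see that each $\gamma\in\operatorname{supp}f_i$ ends a path with index $i$. If $\gamma\notin\operatorname{supp}\triangle(f_i)$, then $\gamma\in\beta+U(\beta)$ for some smaller $\beta\in\operatorname{supp}f_i$, because the term in $t^\gamma$ has been cancelled. The claim follows by induction on $\operatorname{supp}f_i$. ∎

## 3. Differential algebra

### 3.1 Supports of logarithmic derivatives

Put $S(\gamma)=\operatorname{supp}(t^\gamma)^\dagger$ and $\psi(\gamma)=v((t^\gamma)^\dagger)\in\Gamma\cup\{\infty\}$. Then $\operatorname{supp}\partial t^\gamma=\gamma+S(\gamma)$.

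The map $\gamma\mapsto(t^\gamma)^\dagger$ is additive. Hence $S(m\alpha+n\beta)\subseteq S(\alpha)\cup S(\beta)$ for integers $m,n$. Also, $\psi$ satisfies the ultrametric inequality, and $\psi(n\gamma)=\psi(\gamma)$ for $n\neq0$.

The next lemma is close in spirit to the criterion of Kuhlmann and Matusinski for series derivations [KM12, Section 3].

**Lemma 3.1.** *If $a_i\in S(\gamma_i)$ for all $i$, then $a_{ij}\ge o(\gamma_{ij})$ along a subsequence. In particular, $\partial$ is steady.*

*Proof.* Otherwise we may assume that $(a_i)$ decreases strictly and that $\gamma_{ij}=O(a_{ij})$. Each $S(\gamma_i)$ is well-ordered, so we may also assume that $a_{i+1}\notin S(\gamma_i)$. Hence $a_{i+1}\in S(\gamma_{i+1}-\gamma_i)$.

Put $d_i=a_i-a_{i+1}$. Then $\gamma_{i+1}-\gamma_i$ is an integral multiple of $d_i$ plus an element of $[0,d_i)$. So $a_{i+1}\in S(\beta_i)$ for some $\beta_i\in[0,d_i]$.

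Let $\eta_0=\gamma_0$, and choose $\eta_{i+1}\in\{\eta_i,\eta_i+\beta_i\}$ with $a_{i+1}\in S(\eta_{i+1})$. Then $(\eta_i)$ increases weakly and $(\eta_i+a_i)$ decreases weakly. Since $(a_i)$ decreases strictly, $(\eta_i)$ is not eventually constant. A strictly increasing subsequence of $(\eta_i)$ contradicts the strong linearity of $\partial$. ∎

**Lemma 3.2.** *Proposition 2.2 also holds with $S(\gamma_i)$ in place of $U(\gamma_i)$.*

*Proof.* Order $\mathbb Z\times\Lambda$ lexicographically, identify $\Lambda$ with $\{0\}\times\Lambda$, and put $\tau=t^{(1,0)}$. The map
$$f\mapsto\sum_k\frac{\iota(f^{(k)})}{k!}\tau^k$$
is a strongly linear morphism $\mathbb S\to K[[t^{\mathbb Z\times\Lambda}]]$. For this morphism, $U(\gamma)$ contains $\{1\}\times S(\gamma)$. Apply Proposition 2.2 to it. ∎

### 3.2 Asymptotic derivations

In this subsection, $\partial$ is asymptotic. By [ADH17, Section 9.1], $v(f^\dagger)=\psi(vf)$ is finite for all non-zero $f\not\asymp1$. Moreover, with $\Psi=\psi(\Gamma\setminus\{0\})$,
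$$\alpha+\psi(\alpha)>r\qquad\text{for all }\alpha>0\text{ and }r\in\Psi. \tag{5}$$
Taking $\alpha=\bar r-r$ in (5) gives
$$\psi(\bar r-r)>r\qquad\text{whenever }r<\bar r\text{ and }\bar r\in\Psi. \tag{6}$$

Two fixed points $r<\bar r$ of $\psi$ would satisfy $\psi(\bar r-r)=r$, contrary to (6). So $\psi$ has at most one fixed point. Call it $\rho_0$, and put $\rho_0=\infty$ if there is none. A monomial $x$ satisfies $x'\asymp1$ exactly when $vx=-\rho_0$.

The *level* of $\gamma$ is $\rho(\gamma)=\min(\psi(\gamma),\rho_0)$. We call $\gamma$ *steep* if $\psi(\gamma)<\rho_0$, and *flat* otherwise. Condition $(*)$ says precisely that all exponents of $\partial t^\gamma$ have level $\rho(\gamma)$.

The following are standard properties of asymptotic couples, adapted to levels; compare [ADH17, Section 6.5].

**Lemma 3.3.**

a) *If $\rho(\alpha)$ and $\rho(\beta)$ are finite, then $\rho(\alpha)-\rho(\beta)=o(\alpha-\beta)$.*

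b) *If $\gamma$ is steep, then $\psi(\psi(\gamma))>\psi(\gamma)$.*

*Proof.* a) Suppose that $e=\rho(\beta)-\rho(\alpha)>0$, and put $\gamma=|\alpha-\beta|$. Then $\psi(\gamma)=\rho(\alpha)<\psi(e)$ by (6). If $\gamma>ne$, then $\psi(\gamma-ne)=\rho(\alpha)$. Applying (5) with $r=\rho(\beta)$ gives $\gamma>(n+1)e$. Conclude by induction on $n$.

b) Put $r=\psi(\gamma)$ and $q=\psi(r)$. If $q=r$, then $q$ is a fixed point. If $q<r$, then $\psi(r-q)>q=\psi(r)$ by (6), so again $\psi(q)=q$. Both cases contradict $r<\rho_0$. ∎

For steep $\gamma$, put $\gamma^\pm=\gamma\pm\psi(\gamma)$. By Lemma 3.3, these are mutually inverse, level-preserving bijections of the class of steep exponents. They satisfy
$$\alpha^\pm-\beta^\pm=\alpha-\beta+o(\alpha-\beta), \tag{7}$$
so they are increasing.

On series with steep support, let $\partial_0$ be the strongly linear map sending $t^\gamma$ to the dominant term of $\partial t^\gamma$. This term has exponent $\gamma^+$. Hence $\partial_0$ is bijective, and its inverse is strongly linear.

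The next lemma rests on a computation of the valuations of iterated derivatives. For $\omega$-series, that computation appears in [Ma26].

**Lemma 3.4.** *Let $g\ne0$ and $0\neq\delta\in\operatorname{Conv}_\triangle(g)$. Put $\gamma=vg$ and $\xi=v\delta$.*

a) *If $\gamma$ is steep, then $\xi+\psi(\gamma)>0$.*

b) *If $\rho_0$ is finite and $\xi+\rho_0\le0$, then $\gamma=-n\rho_0$ for some $n\in\mathbb N$.*

*Proof.* a) By induction, $v(g^{(k)})=\gamma+k\psi(\gamma)$. Summability prevents $\gamma+k(\psi(\gamma)+\xi)$ from decreasing weakly.

b) By (a), $\gamma$ is flat. Suppose that $\gamma+n\rho_0\ne0$ for all $n$. If $\psi(\gamma+n\rho_0)=\rho_0$ for all $n$, then $v(g^{(n)})=\gamma+n\rho_0$, which contradicts summability.

Otherwise, take the least $n$ such that $\beta=\gamma+n\rho_0$ has $\psi(\beta)>\rho_0$. Then $v(g^{(n)})=\beta\neq0$, and $v(g^{(n+1)})=\eta+\rho_0$ with $\eta=\beta+(\psi(\beta)-\rho_0)$. By (6), $\psi(\eta)>\rho_0$. Hence $\psi(\eta+m\rho_0)=\rho_0$ for all $m\ge1$, and the first case applies to $g^{(n+1)}$. ∎

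## 4. Taylor expansions

The increment $\delta=0$ is trivial in all our statements. We therefore assume $\delta\neq0$ and write $\xi=v\delta$.

### 4.1 Arbitrary derivations

**Proposition 4.1.** *Let $H\subseteq\Gamma$ be such that $\gamma+S(\gamma)\subseteq H$ and $\xi+\psi(\gamma)>0$ for all $\gamma\in H$. If $A\subseteq H$ is well-ordered, then $(\triangle(\partial^kt^\gamma)\delta^k)_{\gamma\in A,k\in\mathbb N}$ is summable.*

*Proof.* Consider the paths $(\gamma_0,\dots,\gamma_k)$ with $\gamma_0\in A$ and $\gamma_{l+1}\in\gamma_l+S(\gamma_l)$. Give such a path the weight $\gamma_k+k\xi$, and let $\lhd$ compare weights.

Weights increase from parent to child, since $\gamma_{k+1}-\gamma_k+\xi\ge\psi(\gamma_k)+\xi>0$. Condition (i) of Lemma 1.1 holds because $A$ is well-ordered. Condition (iii) holds by the well-orderedness of $S(\gamma)$ and Lemma 3.2.

So the monomials $t^{\gamma_k+k\xi}$, indexed by paths, form a summable family. Hence $(\iota(\partial^kt^\gamma)t^{k\xi})_{\gamma,k}$ is summable, and Theorem 2.3 concludes the proof. ∎

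*Proof of Theorem 1.* Proposition 4.1 gives the first assertion. It also gives (a)⇒(c), multiplicativity being the Leibniz rule. Clearly (c)⇒(b).

Assume (b) and let $\mathfrak m\in\mathfrak G$. Let $P_k$ and $Q_k$ be the $k$-th terms of the Taylor series of $\mathfrak m$ and $\mathfrak m^{-1}$ at $\delta$. By summability, there is a largest index $p$ at which $vP_k$ is minimal. Define $q$ likewise for $(Q_k)$.

In the sum $\sum_{i+j=p+q}P_iQ_j$, the term $P_pQ_q$ strictly dominates all others. By the Leibniz rule, this sum vanishes if $p+q>0$. So $p=0$, whence $P_1\prec P_0$. This is (a). ∎

**Corollary 4.2.** *Let $\partial$ be any strongly linear derivation satisfying $(*)$ for some monomial $x$. Then (1) holds. It is an equality if $\mathfrak m^\dagger\succ x^{-1}$ for some $\mathfrak m\in\operatorname{supp}f$.*

*Proof.* By $(*)$, each $\mathfrak n\in\mathfrak H(f)$ has $\mathfrak n^\dagger\preccurlyeq x^{-1}$, or has $\mathfrak n^\dagger\asymp\mathfrak m^\dagger$ for some $\mathfrak m\in\operatorname{supp}f$. So Theorem 1 gives (1).

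Let $\delta\in\operatorname{Conv}_\triangle(f)$, and let $r<-vx$ be a value of $\psi$ on $\operatorname{supp}f$. Let $\gamma$ be the least exponent of $f$ with $\psi(\gamma)=r$. By $(*)$, exponents of $f^{(k)}$ with $\psi$-value $r$ arise only from exponents of $f$ with $\psi$-value $r$. By induction on $k$, the least of them is $\gamma+kr$.

Theorem 2.3 now gives $\xi+r>0$. If at least one such $r$ exists, it follows that $\delta\prec\triangle(x)$. This implies the required inequality for the remaining monomials of $f$. ∎

### 4.2 Corrected monomials

In Sections 4.2–4.4, $\partial$ is asymptotic. The condition $\delta\prec\triangle(x)$ then reads $\xi+\rho_0>0$.

**Proposition 4.3.** *There is a steady operator $\Theta$, with $\Theta(t^\gamma)\sim t^\gamma$ for all $\gamma$, having the following property. For all $\triangle$, all $\delta\prec\triangle(x)$ and all $f\in\mathbb S$,*
$$\delta\in\operatorname{Conv}_\triangle(\Theta f)\iff\xi+\rho(\gamma)>0\text{ for all }\gamma\in\operatorname{supp}f. \tag{8}$$
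*If $(*)$ holds, then $\Theta$ is the identity.*

*Proof.* Put $\Theta(1)=1$. Let $s\in\Gamma\setminus\{0\}$ and $r=\rho(s)\in\Psi$. Relative to $s$, call $\gamma$ *slow* if $\psi(\gamma)\ge r$, and *fast* otherwise. Fast exponents are steep. Let $\pi_{\rm s}$ and $\pi_{\rm f}$ be the corresponding projections.

We shall construct series $f_0,f_1,\dots$ satisfying
$$\begin{aligned}\pi_{\rm s}f_0&=t^s,\qquad\pi_{\rm s}f_{k+1}=\pi_{\rm s}\partial f_k,\\ \pi_{\rm f}f_k&=\partial_0^{-1}\big(\pi_{\rm f}f_{k+1}-\pi_{\rm f}\partial f_k+\partial_0\pi_{\rm f}f_k\big).\end{aligned} \tag{9}$$
These equations imply $f_{k+1}=f_k'$. We will set $\Theta(t^s)=f_0$.

*The forest.* Let the vertex $[\gamma,k]$ stand for a term $t^\gamma$ of $f_k$. Through the right-hand sides of (9), it contributes to the following vertices:

1. $[\beta,k+1]$, for slow $\beta\in\gamma+S(\gamma)$;
2. $[\beta^-,k]$, for fast $\beta\in\gamma+S(\gamma)$, excluding $\beta=\gamma^+$ when $\gamma$ is fast;
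3. $[\gamma^-,k-1]$, when $\gamma$ is fast and $k\ge1$.

Each such step has a coefficient in $K$, read off from (9). A path is a finite sequence of steps starting from $[s,0]$, and $c(p)$ denotes the product of its coefficients. A path ending at $[\gamma,k]$ has weight $w=\gamma-kr$ and counter $k$. Letting $s$ vary, we obtain a forest. We check the hypotheses of Lemma 1.2 for it.

*Hypothesis (a).* A step of type 1 raises the counter and changes the weight by $\beta-\gamma-r$. If $\gamma$ is slow, this change is at least $\psi(\gamma)-r\ge0$. If $\gamma$ is fast, then $e=\beta-\gamma^+$ is positive and $\psi(e)=\psi(\gamma)$. So $\beta-\gamma=e+\psi(e)>r$ by (5).

A step of type 2 changes the weight by $\beta^--\gamma$. If $\gamma$ is slow, this is at least $r-\psi(\beta)>0$. If $\gamma$ is fast, it is positive because $\beta>\gamma^+$.

A step of type 3 changes the weight by $r-\psi(\gamma)>0$.

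Finally, among the children of a given path, the pair $(w,k)$ determines the last vertex, and hence the child.

*Hypothesis (b).* Take a sequence of non-roots. We may assume that their last steps have the same type. Let these steps start at $[\gamma_i,k_i]$, and put $r_i=\rho(s_i)$. For types 1 and 2, put $a_i=\beta_i-\gamma_i$.

We have $\psi(r_i)\ge r_i$, so adding a multiple of $r_i$ to a fast exponent does not change its $\psi$-value. In the three cases, respectively, we get
$$w_i=\check w_i+a_i-r_i,\qquad w_i=(\check w_i+a_i)^-,\qquad w_i=(\check w_i)^-+r_i.$$
By Lemma 3.3, $r_{ij}=o(s_{ij})$. Since $\gamma_i=\check w_i+k_ir_i$, we have $a_i\in S(\check w_i)\cup S(r_i)$. Lemma 3.1 therefore gives
$$a_{ij}\ge o(|\check w_{ij}|+|s_{ij}|)$$
along a subsequence. Together with (7), this proves (b).

*Definition of $\Theta$.* Fix $s$ and $k$. By Lemma 1.2, the terms $c(p)t^\gamma$, for $p$ running from $[s,0]$ to some $[\gamma,k]$, form a summable family. Let $f_k$ be its sum. The operators in (9) are strongly linear, so sorting paths by their last step proves (9).

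For $k=0$ we have $w=\gamma$. Hence hypothesis (a) gives $\Theta(t^s)\sim t^s$, and Lemma 1.2 shows that $\Theta$ is steady. Under $(*)$, only steps of type 1 occur, so $\Theta(t^s)=t^s$.

*Convergence.* Assume the right-hand side of (8). Take distinct paths with roots $s_i\in\operatorname{supp}f\setminus\{0\}$, ending at $[\gamma_i,k_i]$. Pass to a subsequence as in Lemma 1.2, on which $(s_i)$ and $(k_i)$ also increase weakly. Then
$$\gamma_{ij}+k_{ij}\xi=w_{ij}+k_ir_{ij}+k_{ij}(\xi+r_j).$$
This element is positive:

- if $s_{ij}>0$, then $w_{ij}\gtrsim s_{ij}$ and $k_ir_{ij}=o(s_{ij})$, while the last term is non-negative;
- if $s_{ij}=0$, then $r_{ij}=0$, and $w_{ij}$ and $k_{ij}$ are non-negative and not both zero.

So the monomials $t^{\gamma+k\xi}$, indexed by paths with roots in $\operatorname{supp}f\setminus\{0\}$, form a summable family. Therefore $(\iota((\Theta f)^{(k)})t^{k\xi})_k$ is summable. By Theorem 2.3, $\delta\in\operatorname{Conv}_\triangle(\Theta f)$.

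*Divergence.* Assume that $\delta\in\operatorname{Conv}_\triangle(\Theta f)$. Let $h$ be the part of $f$ supported on the exponents $\gamma$ with $\xi+\rho(\gamma)\le0$. These exponents are steep. The previous paragraph applies to $f-h$, so $\delta\in\operatorname{Conv}_\triangle(\Theta h)$. Since $v(\Theta h)=vh$, Lemma 3.4(a) forces $h=0$. ∎

By Lemma 1.3, $\Theta$ has a steady inverse, and $\Theta^{-1}(t^\gamma)\sim t^\gamma$.

### 4.3 Change of monomials

**Proposition 4.4.** *There is a strongly linear automorphism $\sigma$ of $\mathbb S$, with $\sigma(t^\gamma)\sim t^\gamma$, such that (8) holds with $\sigma$ in place of $\Theta$, and such that $\sigma^{-1}\partial\sigma$ satisfies $(*)$.*

*Proof.* Let $B$ be the class of positive steep exponents, and let $B^+=\{b^+:b\in B\}$. Write $\pi_B$ and $\pi_{B^+}$ for the corresponding projections. By (7), the operator $J=\partial_0^{-1}\pi_{B^+}$ is steady. Hence so is
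$$N=\pi_B-J\Theta^{-1}\partial\pi_B.$$
Its values are supported on $B$. For $b\in B$, we have $\Theta^{-1}\partial t^b\sim\partial_0t^b$, so $N(t^b)\prec t^b$. For $\gamma\notin B$, we have $N(t^\gamma)=0$.

By Lemma 1.3, the operator $\Phi=-(1-N)^{-1}J\Theta^{-1}$ is steady. Its values are supported on $B$. For $g\in\mathbb S$ and $e=\Phi g$, we have
$$J\Theta^{-1}e'=(1-N)e=-J\Theta^{-1}g.$$
In other words,
$$\operatorname{supp}\Theta^{-1}\big(g+(\Phi g)'\big)\cap B^+=\varnothing. \tag{10}$$

*Definition of $\sigma$.* Put
$$\epsilon(\gamma)=\Phi((t^\gamma)^\dagger)\prec1,\qquad\sigma(t^\gamma)=t^\gamma\exp\epsilon(\gamma).$$
The map $\epsilon$ is additive, so $\sigma$ is multiplicative on monomials. If $b_i\in\operatorname{supp}\epsilon(\gamma_i)$, then $b_{ij}\ge o(\gamma_{ij})$ along a subsequence, by Lemma 3.1 and the steadiness of $\Phi$.

So Lemma 1.2 applies to the paths $(\gamma;b_1,\dots,b_n)$ with $b_l\in\operatorname{supp}\epsilon(\gamma)$, with weight $\gamma+b_1+\dots+b_n$ and counter $0$. It follows that $\sigma$ extends to a steady morphism. By Lemma 1.3, this morphism is an automorphism with steady inverse.

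*Logarithmic derivatives.* Fix $\gamma\ne0$, and put $r=\rho(\gamma)$ and $y=\sigma(t^\gamma)$. Then $y^\dagger=(t^\gamma)^\dagger+\epsilon(\gamma)'$ has valuation $\psi(\gamma)$. By (10), every $a\in\operatorname{supp}\Theta^{-1}(y^\dagger)$ satisfies $a\ge\psi(\gamma)$ and $a\notin B^+$.

If such an $a$ is steep, then $a^-<0$, so $\psi(a)>a\ge\psi(\gamma)$. Consequently, every $a\in\operatorname{supp}\Theta^{-1}(y^\dagger)$ satisfies
$$\rho(a)\ge r,\quad\text{with strict inequality if $\gamma$ is steep}. \tag{11}$$

*Comparison with $\Theta$.* Let $\mathbb E$ be the image under $\Theta$ of the class of series supported on levels $\ge r$. Apply (8) to the natural inclusion $\mathbb S\to K[[t^{\Gamma\times\mathbb Z}]]$, with the lexicographic order and $\xi=(-r,1)$. It shows that $\mathbb E$ consists exactly of the series converging at $t^\xi$. Hence $\mathbb E$ is a differential ring. By (11), it contains $y^\dagger$.

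Splitting $\Theta^{-1}y$ by levels, write $y=y_1+y_2$, where $y_1\in\mathbb E$ and either $y_2=0$ or $\psi(vy_2)<r$. Then
$$y_2'-y^\dagger y_2=y^\dagger y_1-y_1'\in\mathbb E.$$
If $y_2\ne0$, the left-hand side has valuation $(vy_2)^+$, whose level is less than $r$. No element of $\mathbb E$ has such a valuation. So $y\in\mathbb E$.

Thus $M=\Theta^{-1}\sigma$ sends each $t^\gamma$ to a series $\sim t^\gamma$ supported on levels $\ge\rho(\gamma)$. The same is true of $M^{-1}=\sum_n(1-M)^n$. So for any upward closed class of levels, $M$ permutes the series supported on those levels. This transfers (8) to $\sigma=\Theta M$.

It also transfers (11) to $\sigma^{-1}(y^\dagger)$, which is the logarithmic derivative of $t^\gamma$ for $\sigma^{-1}\partial\sigma$. This derivation has the same function $\psi$ as $\partial$. For every $a$ as in (11), we have $\rho(\gamma+a)=\rho(\gamma)$. This is $(*)$. ∎

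### 4.4 Large increments

**Proposition 4.5.** *Suppose that $x$ exists and that $f\notin K$ converges at some $\delta\succcurlyeq\triangle(x)$.*

a) *If $x\succ1$, then $f^{(k)}=0$ for some $k$.*

b) *If $x\prec1$, then $f\in K[[z]]$ for some $z\prec1$ with $z'=1$.*

*Proof.* Let $\kappa=vx$, and let $\mathcal C$ be the differential algebra of series converging at $\triangle(x)$. It contains $f$. By Lemma 3.4(b), its non-zero elements have valuations in $\mathbb N\kappa$. Note also that $vg=n\kappa$ with $n\ge1$ implies $v(g')=(n-1)\kappa$.

a) Here $\kappa<0$. If $vf=n\kappa$, then $f^{(n)}=c+h$ with $c\in K$ and $h\prec1$. Since $h\in\mathcal C$, we must have $h=0$.

b) Here $\kappa>0$. Subtracting the constant term of $f$ and differentiating suitably often, we obtain $g\in\mathcal C$ with $vg=\kappa$. The series $e_k=\triangle(g^{(k)}x^k)/k!$ are infinitesimal and form a summable family. By Neumann's lemma, the products $e_{k_1}\cdots e_{k_n}$, indexed by all finite tuples, also form a summable family.

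For $h=\sum_nc_ng^n\in K[[g]]$, we have
$$\frac{\triangle(h^{(k)}x^k)}{k!}=\sum_nc_n\sum_{k_1+\dots+k_n=k}e_{k_1}\cdots e_{k_n}.$$
So $K[[g]]\subseteq\mathcal C$.

Conversely, let $h\in\mathcal C$. Successively subtracting multiples of $1,g,g^2,\dots$ produces $h_0\in K[[g]]$ with $v(h-h_0)>\mathbb N\kappa$. As $h-h_0\in\mathcal C$, we get $h=h_0$. Thus $\mathcal C=K[[g]]$.

In particular, $g'=u(g)$ for a power series $u$ with $u(0)\ne0$. Let $q$ be the primitive of $1/u$ with $q(0)=0$. Then $z=q(g)$ satisfies $z\prec1$, $z'=1$ and $K[[z]]=\mathcal C$. ∎

*Proof of Theorem 2.* Take $\sigma$ from Proposition 4.4. If $(*)$ holds, take instead $\sigma=\Theta=\mathrm{id}$. Part (a) is clear.

In (b), all derivatives of $f$ lie in $K[[z]]$, so their supports lie in one well-ordered set. This gives convergence for $\delta\prec1$. Infinitely many of these derivatives are $\asymp1$, which excludes every $\delta\succcurlyeq1$.

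In (c), Proposition 4.5 shows that every $\delta\in\operatorname{Conv}_\triangle(f)$ satisfies $\delta\prec\triangle(x)$. For such $\delta$, the condition $\xi+\rho(\gamma)>0$ is equivalent to $\triangle((t^\gamma)^\dagger)\delta\prec1$. Apply (8), for $\sigma$, to the series $\sigma^{-1}(f)$. ∎

### 4.5 Application to $\omega$-series and surreal numbers

*Proof of Theorem 3.* Both fields are H-fields with $\omega'=1$ [BeM18, BeM19]. Both satisfy $(*)$ for $x=\omega$ [BM25, Section 5.3]. So Theorem 2 applies with $\sigma=\mathrm{id}$.

Case (a) consists of the polynomials in $\omega$, and case (b) does not occur. This gives equality in (1) for $f\notin\mathbb R[\omega]$. Such an $f$ has a monomial outside $\omega^{\mathbb N}$, so applying the theorem to each monomial of $f$ gives (2). For polynomials, both sides of (2) equal $\mathbb T$. ∎

Let $f,g,\delta$ be $\omega$-series with $g>\mathbb R$. Theorem 3 of [BM25] states that
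$$f\circ(g+\delta)=\sum_k\frac{f^{(k)}\circ g}{k!}\,\delta^k$$
when $\delta\prec g$ and $(\mathfrak m^\dagger\circ g)\delta\prec1$ for all $\mathfrak m\in\operatorname{supp}f$. By our Theorem 3, the identity therefore holds whenever $g+\delta>\mathbb R$ and the sum on the right exists.

In the remaining examples, $\triangle$ is the identity. For a non-constant $\omega$-series $z$, write $d/dz=(z')^{-1}\partial$. This derivation is strongly linear, asymptotic and compatible with the logarithm.

**Example 4.6 (both inclusions in (2) can fail).** Let $z=\omega+\omega^{-1}$. The support of $1/z'$ is $\omega^{-2\mathbb N}$, so $d/dz$ satisfies $(*)$ with $x=\omega$, and all the hypotheses of [BM25] hold. The series $z$ converges everywhere. By Theorem 2, its monomial $\omega^{-1}$ converges only for $\delta\prec\omega$.

Now let $z=\omega^{-1}$. Then $d/dz=-\omega^2\partial$ satisfies those hypotheses with $x=z$. Each monomial of $\sum_nz^n$ converges everywhere, but the series itself converges only for $\delta\prec1$.

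**Example 4.7 (the automorphism is needed).** Consider $d/dz$ for $z=\omega+e^{-\omega}$, so that $x=\omega$. With $\sigma=\mathrm{id}$, Theorem 2(c) would give $\omega$ the locus $\{\delta:\delta\prec\omega\}$. But $\omega=z-e^{-\omega}$ has the same locus as $e^{-\omega}$. By Lemma 3.4(a), this locus contains only infinitesimals.

**Example 4.8 (the asymptotic hypothesis is needed).** Take the iterated Laurent series field $K((x^{-1}))((u))$ with the derivation $d/dx$, for which $u$ is a constant. Here $x$ is the only monomial with $x'\asymp1$, and $(*)$ holds.

The series $f=(1-xu)^{-1}$ satisfies $f^{(k)}=k!\,u^kf^{k+1}$. Its locus is therefore $\{\delta:\delta\prec u^{-1}\}$. Since $u^{-1}\succ x\succ1$, this has none of the three forms in Theorem 2, whatever the choice of $\sigma$. For derivations of this kind, Theorem 1 is exact on differential Hahn subfields, but we give no formula for the locus of every individual series.
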